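\documentclass[11pt]{article}
\usepackage{hyperref, fullpage, amsthm, amsmath, amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\vph{\varphi}
\def\diam{\textrm{diam}}
\def\CL#1{\mathcal{C}_L(#1)}
\def\dvorak{Dvo\v{r}\'{a}k}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\newtheorem{lem}{Lemma}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Linear List Recoloring of Low-Dimensional Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph and let $L$ be a list assignment for $G$. It is conjectured that if all lists have size at least $d+3$, then any two $L$-colorings are joined by $O(|G|)$ single-vertex recolorings. The published bound for general graphs requires lists of size $2d+2$. We prove the conjecture for graphs of bounded pathwidth, and for graphs of bounded treewidth and bounded degree; this answers a question of Bousquet and Bartier. More generally, for graphs of bounded degree and Assouad--Nagata dimension $D$, lists of size $d+D+2$ suffice. So the conjecture holds to within one color for unit disk graphs, for bounded-degree graphs excluding a minor, and for line graphs and powers of graphs excluding a minor. In each case every vertex is recolored only a bounded number of times. For arbitrary $d$-degenerate graphs the conjecture remains open.
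\end{abstract}

\section{Introduction}

Let $L$ be a list assignment for a graph $G$. A \emph{recoloring sequence} is a sequence of proper colorings of $G$ in which consecutive colorings differ on a single vertex. We write $\CL{G}$ for the graph on the $L$-colorings of $G$ whose edges are these single steps. The basic questions are how large the lists must be for $\CL{G}$ to be connected, and how much larger they must be for its diameter to be linear in $|G|$.

The first question has a classical answer in terms of degeneracy, due to Dyer, Flaxman, Frieze, and Vigoda~\cite{DFFV} and to Cereceda, van den Heuvel, and Johnson~\cite{CHJ}. In an \emph{ordered graph} the vertices are linearly ordered. The \emph{parents} of a vertex $v$ are its earlier neighbors, and its \emph{children} are its later neighbors. So a graph is $d$-degenerate exactly when it can be ordered with at most $d$ parents per vertex. Let $p(v)$ be the number of parents of $v$. We call a list assignment $L$ \emph{roomy} if $|L(v)|\ge p(v)+2$ for all $v$.

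\begin{lem}[\cite{DFFV,CHJ}]
\label{basic-lem}
If $L$ is a roomy list assignment for an ordered graph with $m$ vertices, then any two $L$-colorings are joined in $\CL{G}$ by a sequence that recolors each vertex at most $2^m$ times.
\end{lem}
\begin{proof}
We show by induction that the $j$th vertex needs at most $2^{j-1}$ recolorings. Let $w$ be the last vertex, and take a sequence for $G-w$. Just before a parent of $w$ takes the color of $w$, we move $w$ to a color that appears neither on $w$ nor on any parent. At the end we give $w$ its target color. So $w$ moves at most $1+(1+2+\cdots+2^{m-2})=2^{m-1}$ times.
\end{proof}

Cereceda~\cite{cereceda} conjectured that for ordinary coloring with $d+2$ colors the diameter is in fact $O(|G|^2)$, and Bousquet and Heinrich~\cite{BH} proved that it is $O(|G|^{d+1})$. Quadratically many steps are needed already for paths with $3$ colors~\cite{BJLPP}. One more color is believed to bring the diameter down to linear. This was conjectured for ordinary coloring by Bartier et al.~\cite{BBFHMP} and for lists by Cranston~\cite{cranston}.

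\begin{conj}[\cite{BBFHMP,cranston}]
\label{main-conj}
For each $d$ there is a constant $C_d$ such that if $G$ is $d$-degenerate and $|L(v)|\ge d+3$ for all $v$, then $\diam~\CL{G}\le C_d|G|$.
\end{conj}

Bousquet and Perarnau~\cite{BP} proved a linear bound with $2d+2$ colors. Most work since then concerns classes with small maximum average degree. For planar graphs, {\dvorak} and Feghali~\cite{DF} showed that $10$ colors suffice, and Cranston~\cite{cranston} showed that lists of size $10$ suffice. See~\cite{CWY} for further linear bounds of this type, and~\cite{feghali,ZL} for bounds within a polylogarithmic factor of linear. All of these results need more colors than the maximum average degree. That quantity can be arbitrarily close to $2d$, even for powers of paths.

Little is known when the number of colors is close to $d$. Conjecture~\ref{main-conj} holds for forests, and for ordinary coloring of graphs of treewidth $2$~\cite{BBH}. For chordal graphs, Wang and Lu~\cite{WL} proved a linear bound with $2d+1$ colors. The result closest to ours is due to Bousquet and Bartier~\cite{BB}, who showed that $d+4$ colors suffice for chordal graphs of bounded maximum degree. They asked whether $d+3$ colors suffice for all graphs of bounded treewidth, with a constant that may depend on the maximum degree.

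We answer this question, also for lists, as a special case of a theorem in which the number of extra colors is governed by the dimension of the graph. A graph $G$ is \emph{$(D,a)$-thin} if, for every integer $r\ge 1$, we can partition $V(G)$ into sets $U_0,\ldots,U_D$, and each $U_j$ into \emph{clusters}, so that
\begin{itemize}
\item each cluster has at most $a^r$ vertices, and
\item distinct clusters in the same $U_j$ are at distance more than $r$ in $G$.
\end{itemize}
Every class of bounded degree and Assouad--Nagata dimension at most $D$ is $(D,a)$-thin for some $a$; we recall the details in Section~\ref{trim-sec}.

\begin{mainthm}
Let $G$ be a $d$-degenerate graph, let $L$ be a list assignment for $G$, and let $\a$ and $\b$ be $L$-colorings. Suppose that either
\begin{enumerate}
\item[(a)] $G$ is $(D,a)$-thin and $|L(v)|\ge d+D+2$ for all $v$, or
\item[(b)] $G$ has pathwidth at most $t$ and $|L(v)|\ge d+3$ for all $v$.
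\end{enumerate}
Then $\a$ and $\b$ are joined in $\CL{G}$ by a sequence that recolors each vertex at most $C$ times. Here $C$ depends only on $d,D,a$ in case (a), and only on $d,t$ in case (b). In particular, $\diam~\CL{G}\le C|G|$.
\end{mainthm}

The number of colors depends on the degeneracy of $G$ itself. This can be far smaller than the width, the maximum degree, or the size of the excluded minor, and those parameters affect only $C$.

\begin{cor}
\label{main-cor}
For each class in Table~\ref{main-table} and each $d$, there is a constant $C$ with the following property. If $G$ is a $d$-degenerate graph in the class, and all lists have at least the stated size, then any two $L$-colorings are joined by a sequence that recolors each vertex at most $C$ times.
\end{cor}

\begin{table}[!h]
\centering
\begin{tabular}{l|c}
class & list size\\
\hline
bounded pathwidth & $d+3$\\
bounded treewidth and bounded degree & $d+3$\\
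a fixed excluded minor and bounded degree & $d+4$\\
line graphs, or $s$th powers (fixed $s\ge 2$), of graphs with a fixed excluded minor & $d+4$\\
unit disk graphs & $d+4$\\
unit ball graphs in $\mathbb{R}^D$ & $d+D+2$
\end{tabular}
\caption{List sizes that guarantee $\diam~\CL{G}=O(|G|)$. The last three rows need no hypothesis on the maximum degree.\label{main-table}}
\end{table}

The first two rows confirm Conjecture~\ref{main-conj} for those classes, and paths show that in neither row can $d+3$ be replaced by $d+2$. We do not prove the conjecture for all $d$-degenerate graphs, and our constants depend on the class as well as on $d$.

Our proof uses no reducible configurations. Instead, we delete a few colors from each list, so that the vertices still allowed to use any given color induce no long path. With these shorter lists, the greedy coloring is stable: changing the color of one vertex changes it only nearby. Moreover, the affected vertices form a roomy instance of their own, which we can recolor while all other vertices stay fixed. This lets us replace $\a$ by the greedy coloring one vertex at a time, with only local work at each step.

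Several ingredients have precedents. The induction in Lemma~\ref{palette-lem} adapts the ``full color'' argument of Bousquet and Heinrich~\cite{BH}. Confining recolorings to a bounded region is central in~\cite{BB,BFHR}. Paying one color per dimension, by devoting concentric layers to different colors, resembles the edge-coloring argument of Bowen and Weilacher~\cite{BW}. Bounding monotone chains under a random order is familiar from the work of Nguyen and Onak~\cite{NO} on local algorithms.

In Section~\ref{local-sec} we show how to recolor once the lists have been shortened, and in Section~\ref{trim-sec} we show how to shorten them.

We end with some terminology. All graphs are finite, and all colorings are proper. An induced subgraph of an ordered graph inherits the order. A \emph{forward path} is a path in which each vertex is a parent of the next. Let $\Lambda$ be a list assignment. A \emph{tile} of $\Lambda$ is a pair consisting of a color $c$ and a component of the subgraph induced by $\{v: c\in\Lambda(v)\}$. We speak of the vertices of this component as the vertices of the tile. We say that $\Lambda$ has \emph{depth at most $h$} if no forward path with more than $h$ vertices has a color common to all of its lists. Finally, for arbitrary colorings $\a$ and $\b$, a \emph{$\Lambda$-sequence} from $\a$ to $\b$ is a recoloring sequence in which each vertex $v$ uses only colors in $\Lambda(v)\cup\{\a(v),\b(v)\}$.

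\section{Localization}
\label{local-sec}

Throughout this section, $G$ is an ordered graph with vertices $v_1,\ldots,v_n$, and $\Lambda$ is a roomy list assignment of depth at most $h$. A \emph{$K$-ranking} of $\Lambda$ gives a rank $\rho(v,c)\in\{1,\ldots,K\}$ to each pair $(v,c)$ with $c\in\Lambda(v)$, subject to two conditions:
\begin{itemize}
\item distinct colors in the same list have distinct ranks, and
\item $\rho(u,c)=\rho(v,c)$ whenever $uv\in E(G)$ and $c\in\Lambda(u)\cap\Lambda(v)$.
\end{itemize}

Fix a $K$-ranking and a coloring $\a$ of $G$; we do not require $\a$ to be a $\Lambda$-coloring. For each $i\in\{0,\ldots,n\}$ we define a coloring $\g_i$. It agrees with $\a$ on $v_1,\ldots,v_i$. Each later vertex $w$, in order, then receives the color of least rank in $\Lambda(w)$ that appears on none of its parents. Thus $\g_n=\a$, while $\g_0$ does not depend on $\a$. So it suffices to join each $\g_{i-1}$ to $\g_i$ cheaply. These two colorings are equal if they agree on $v_i$. The next lemma handles the other case.

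\begin{lem}[Localization Lemma]
\label{local-lem}
Let $v:=v_i$, let $\g:=\g_{i-1}$ and $\g':=\g_i$, and suppose that $\g(v)\ne\g'(v)$. There is a set $H$ of vertices later than $v$, and a list assignment $M$ on $H^+:=H\cup\{v\}$, with $M(v)=\{\g(v),\g'(v)\}$ and $M(w)\subseteq\Lambda(w)$ for all $w\in H$, such that the following hold.
\begin{enumerate}
\item[(i)] The colorings $\g$ and $\g'$ agree outside $H^+$, and they restrict to $M$-colorings of $G[H^+]$.
\item[(ii)] If $w\in H^+$ has a neighbor $x\notin H^+$, then $\g(x)\notin M(w)$.
\item[(iii)] $M$ is roomy for $G[H^+]$.
\item[(iv)] For each $\vph\in\{\g,\g'\}$ and $w\in H$, the color $\vph(w)$ has least rank among the colors of $M(w)$ that $\vph$ uses on no parent of $w$ in $H^+$.
\item[(v)] Each vertex of $H$ is reached from $v$ by a forward path with at most $Kh$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex \emph{late} if it comes after $v$. For the late vertices $w$, in order, we make two definitions. A color $c\in\Lambda(w)$ is \emph{triggered} at $w$ if either
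\begin{itemize}
\item $v$ is a parent of $w$ and $c\in\{\g(v),\g'(v)\}$, or
\item $c$ is active at some late parent of $w$.
\end{itemize}
A color $c\in\Lambda(w)$ is \emph{active} at $w$ if some color triggered at $w$ has rank at most $\rho(w,c)$. The other colors of $\Lambda(w)$ are \emph{inactive}. So triggered colors are active, and at each vertex every inactive color has smaller rank than every active color. Let $H$ be the set of late vertices $w$ such that $\g(w)$ is active at $w$.

We prove two statements for each late vertex $w$, by induction along the order.
\begin{enumerate}
\item[(1)] If $c$ is inactive at $w$, and a parent $u$ of $w$ has color $c$ under $\g$ or under $\g'$, then $u\notin H^+$ and $\g(u)=\g'(u)=c$.
\item[(2)] If one of $\g(w)$ and $\g'(w)$ is inactive at $w$, then $\g(w)=\g'(w)$.
\end{enumerate}
Consider (1). It is clear if $u$ comes before $v$. We cannot have $u=v$, since then $c$ would be triggered at $w$. If $u$ is late, then $c\in\Lambda(u)$, and $c$ is inactive at $u$, since otherwise it would be triggered at $w$. So (2), applied to $u$, gives $\g(u)=\g'(u)=c$, and hence $u\notin H$. This proves (1).

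By (1), the same inactive colors of $w$ appear on its parents under $\g$ and under $\g'$. If some inactive color appears on no parent, then both colorings give $w$ the one of least rank. Otherwise both give $w$ an active color. This proves (2). In particular, $\g$ and $\g'$ agree outside $H^+$.

For $w\in H$, form $M(w)$ from $\Lambda(w)$ by deleting the colors of the parents of $w$ outside $H^+$. Now (i) and (iv) are immediate. We delete at most one color for each parent outside $H^+$, and $v$ has two colors and no parent in $H^+$; this gives (iii).

For (ii), first note that if $w\in H$, then every color of $M(w)$ is active at $w$. Indeed, $\g(w)$ is active, so each inactive color appears on a parent of $w$, and by (1) that parent lies outside $H^+$. Now let $x\notin H^+$ be a neighbor of $w\in H^+$. If $x$ is a parent of $w$ and $w\in H$, then (ii) holds by the definition of $M(w)$. If $x$ is a parent of $w$ and $w=v$, then (ii) holds because $\g$ and $\g'$ are proper and agree on $x$. Suppose instead that $x$ is a child of $w$. Then $x$ is late, and $\g(x)$ is inactive at $x$. But every color of $M(w)\cap\Lambda(x)$ is triggered at $x$. So $\g(x)\notin M(w)$.

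Finally, we prove (v). Each $w\in H$ has a triggered color. Tracing back through the definitions gives a forward path $v,w_1,\ldots,w_m$ with $w_m=w$, and colors $c_1,\ldots,c_m$, such that $c_j$ is triggered at $w_j$ and, for each $j\ge 2$, we have $c_j\in\Lambda(w_{j-1})$ and
\[
\rho(w_{j-1},c_{j-1})\le\rho(w_{j-1},c_j)=\rho(w_j,c_j).
\]
Equality holds throughout only if $c_{j-1}=c_j$. So the vertices $w_j$ with a given value of $\rho(w_j,c_j)$ form a forward path whose lists have a common color. There are at most $h$ of them for each of the $K$ values. Thus $m\le Kh$.
\end{proof}

By (ii), every recoloring sequence of $M$-colorings of $G[H^+]$ remains proper in $G$ when the other vertices are held fixed. By (iii), we lose none of our spare color by passing to $G[H^+]$. When the degree is bounded, this is all that we need.

\begin{lem}
\label{degree-lem}
For all $d,\Delta,N$ there is a constant $C$ such that the following holds. Let $G$ be an ordered graph with maximum degree at most $\Delta$. Let $\Lambda$ be a roomy list assignment in which each list has at most $d+2$ colors and each tile has at most $N$ vertices. Then any two colorings of $G$ are joined by a $\Lambda$-sequence that recolors each vertex at most $C$ times.
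\end{lem}
\begin{proof}
Clearly $\Lambda$ has depth at most $N$. Each tile shares a vertex with at most $N(d+1)$ other tiles. So we can label the tiles with $K:=N(d+1)+1$ labels such that tiles sharing a vertex get distinct labels. Let $\rho(v,c)$ be the label of the tile of color $c$ that contains $v$. This is a $K$-ranking.

Let $B:=(\Delta+1)^{KN}$, so that each ball of radius $KN$ has at most $B$ vertices. Fix a coloring $\a$, and apply the Localization Lemma for each $i$ with $\g_{i-1}\ne\g_i$. By (v), each set $H^+$ has at most $B$ vertices, and each vertex lies in at most $B$ of these sets. By (i)--(iii) and Lemma~\ref{basic-lem}, we can join $\g_{i-1}$ to $\g_i$ while recoloring only vertices of $H^+$, each at most $2^B$ times. So we can join $\a$ to $\g_0$ with at most $B2^B$ recolorings per vertex, and each vertex $v$ uses only colors in $\Lambda(v)\cup\{\a(v)\}$. Doing the same for the second coloring, we can take $C:=2B2^B$.
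\end{proof}

\subsection{Dropping the Degree Bound}

When the degree is unbounded, $H^+$ may be large and may contain long paths, so Lemma~\ref{basic-lem} is of no use. However, each vertex still lies in only boundedly many sets $H^+$, because it has few parents. If the total number of colors is bounded, then we can handle $H^+$ by induction on that number.

\begin{lem}
\label{palette-lem}
For all $d,K,h$ there is a constant $C(d,K,h)$ such that the following holds. Let $G$ be an ordered graph in which each vertex has at most $d$ parents. Let $\Lambda$ be a roomy list assignment of depth at most $h$ whose lists contain at most $K$ colors in total. Then any two colorings of $G$ are joined by a $\Lambda$-sequence that recolors each vertex at most $C(d,K,h)$ times.
\end{lem}
\begin{proof}
We use induction on $K$. If $K\le 1$, then $G$ has no vertices, since $\Lambda$ is roomy. So let $K\ge 2$ and $C':=C(d,K-1,h)$. We assume that all lists are subsets of $\{1,\ldots,K\}$, and we use the ranking $\rho(v,c):=c$.

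Fix a coloring $\a$ and an index $i$ with $\g_{i-1}\ne\g_i$. Take $v,\g,\g',H,M$ from the Localization Lemma. We will join $\g$ to $\g'$ while recoloring only vertices of $H^+$, each at most $2C'+2$ times and only with colors from $M$.

For each $\vph\in\{\g,\g'\}$, let $I_\vph$ be the set of vertices in $H$ that $\vph$ colors $1$. For $w\in H\setminus I_\vph$, form $M_\vph(w)$ from $M(w)$ by deleting color $1$, and also deleting $\vph(v)$ if $w$ is a child of $v$. If $1\in M(w)$, then by (iv) some parent of $w$ in $H^+$ has color $1$ under $\vph$. So each color that we actually delete is the color under $\vph$ of some parent of $w$ in $I_\vph\cup\{v\}$. Hence, by (iii), $M_\vph$ is roomy for $G[H\setminus I_\vph]$. It has depth at most $h$, and it does not use color $1$. By induction, we get the following.
\begin{itemize}
\item[($\star$)] Starting from $\vph$, we can recolor $H\setminus I_\vph$ to any prescribed $M_\vph$-coloring, using only colors from $M_\vph$. Each of its vertices is recolored at most $C'$ times, and all other vertices of $G$ stay fixed.
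\end{itemize}
These steps are proper in $G$ by (ii) and the definition of $M_\vph$.

Next we construct an $M$-coloring $\delta$ of $G[H]$ with two properties. First, $\delta$ uses neither $\g(v)$ nor $\g'(v)$ on a child of $v$. Second, for each $\vph\in\{\g,\g'\}$, it uses color $1$ on no vertex outside $I_\vph$.

\textbf{Case 1: $1\notin\{\g(v),\g'(v)\}$.} By (iv) and induction along the order, $I_\g=I_{\g'}$. We let $\delta$ be $1$ on this set. We color each other vertex $w\in H$ greedily, in order, from $M_\g(w)$, also avoiding $\g'(v)$ if $w$ is a child of $v$. This is possible because $M_\g$ is roomy.

\textbf{Case 2: $1\in\{\g(v),\g'(v)\}$.} We color all of $H$ greedily, in order, from $M$. We avoid color $1$ everywhere, and we avoid both $\g(v)$ and $\g'(v)$ on the children of $v$. A child of $v$ loses at most two colors, and one of its parents in $H^+$ is $v$. Every other vertex loses at most one color. So by (iii), each vertex retains more colors than it has parents in $H$.

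In each case, $\delta$ restricts to an $M_\vph$-coloring of $G[H\setminus I_\vph]$ for both choices of $\vph$. Starting from $\g$, we use ($\star$) to make $H\setminus I_\g$ agree with $\delta$. We then recolor each vertex of $I_\g$ to agree with $\delta$. These steps are proper by (ii), since $I_\g$ is independent and $\delta$ avoids $\g(v)$ on the children of $v$. Now $H$ is colored by $\delta$, so we can recolor $v$ from $\g(v)$ to $\g'(v)$. Finally, we run the same procedure for $\g'$ in reverse. This joins $\g$ to $\g'$ as claimed.

By (v), each vertex lies in $H^+$ for at most $1+d+\cdots+d^{Kh}\le(d+1)^{Kh}$ indices $i$. So we can join $\a$ to $\g_0$ with at most $(d+1)^{Kh}(2C'+2)$ recolorings per vertex. Doing the same for the second coloring, we can take $C(d,K,h):=4(d+1)^{Kh}(C'+1)$.
\end{proof}

\section{Trimming}
\label{trim-sec}

In this section we shorten the lists so that the results of Section~\ref{local-sec} apply. For thin graphs, we surround each cluster with one barrier for each color, and we keep these barriers disjoint. Since the total number of colors is unbounded, we must ensure that the barriers stay near the cluster. A random order of the colors achieves this.

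\begin{lem}
\label{trim-lem}
For all $D,a,k$ there is a constant $N$ such that the following holds. If $G$ is $(D,a)$-thin and $L_0$ is a list assignment with lists of size at most $k$, then we can delete at most $D$ colors from each list so that each tile of the resulting assignment $\Lambda$ has at most $N$ vertices.
\end{lem}
\begin{proof}
The neighbors of a vertex are pairwise at distance at most $2$. So taking $r=2$ in the definition of thinness shows that $G$ has maximum degree at most $\Delta:=(D+1)a^2$. Choose $\ell$ so that
\[
a^{2\ell}(k\Delta)^{\ell}<\ell!,
\]
and take the partition $U_0,\ldots,U_D$ for $r:=2\ell$.

Fix a cluster $P$ contained in some $U_j$ with $j\ge 1$. Given a linear order $\prec$ on the colors, a \emph{chain} of length $m$ is a path $w_1,\ldots,w_m$, with $w_1$ adjacent to a vertex of $P$, together with colors $c_1\prec\cdots\prec c_m$ such that $c_i\in L_0(w_i)$ for each $i$. There are at most $|P|\Delta^\ell$ choices for a path of this kind with $\ell$ vertices, and at most $k^\ell$ choices for its colors. Under a uniformly random order, each choice forms a chain with probability at most $1/\ell!$. Since $|P|\le a^{2\ell}$, some order has no chain of length $\ell$. We fix such an order; it has no longer chain either.

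We now grow a set $Y$, starting from $Y:=P$ and treating the colors in this order. When we reach color $c$, let $Y_c$ be the current set, and let
\[
W_c:=\{w\notin Y_c : w \text{ has a neighbor in } Y_c \text{ and } c\in L_0(w)\}.
\]
We mark $c$ for deletion at each vertex of $W_c$, and we add $W_c$ to $Y$. Each vertex joins $Y$ at most once, so at most one of its colors is marked on account of $P$.

Each vertex of $W_c$ has a neighbor in $P$ or in some $W_{c'}$ with $c'\prec c$. By induction, it is the last vertex of a chain whose last color is $c$. Thus the final set $Y$ lies within distance $\ell-1$ of $P$, and it has at most $N:=a^{2\ell}(\Delta+1)^\ell$ vertices.

We do this for every cluster in $U_1\cup\cdots\cup U_D$, always starting from the original lists $L_0$, and we form $\Lambda$ by deleting all marked colors. Distinct clusters of the same $U_j$ are at distance more than $2\ell$, so their sets $Y$ are disjoint. Hence each vertex loses at most one color for each $j\in\{1,\ldots,D\}$.

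Finally, consider a tile of $\Lambda$, with color $c$. Suppose that it meets a cluster $P$ in $U_1\cup\cdots\cup U_D$, and consider the set $Y_c\supseteq P$ built for that cluster. No vertex outside $Y_c$ with a neighbor in $Y_c$ has $c$ in its new list. So the tile is contained in $Y_c$, and it has at most $N$ vertices. Otherwise the tile is contained in $U_0$. Being connected, it lies in a single cluster, and again it has at most $N$ vertices.
\end{proof}

\begin{proof}[Proof of part (a) of the Main Theorem]
Order $G$ so that each vertex has at most $d$ parents. Choose sublists $L_0(v)\subseteq L(v)$ of size $d+D+2$, and apply Lemma~\ref{trim-lem}. By deleting further colors, we may assume that each list $\Lambda(v)$ has size exactly $d+2$; this cannot enlarge a tile. So $\Lambda$ is roomy. As noted above, $G$ has maximum degree at most $(D+1)a^2$. Now Lemma~\ref{degree-lem} gives the desired sequence. It consists of $L$-colorings, since $\Lambda(v)\cup\{\a(v),\b(v)\}\subseteq L(v)$ for each $v$.
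\end{proof}

A graph of bounded pathwidth can have vertices of huge degree, so we cannot make its tiles small. But we can still bound the depth. We use the standard greedy choice of disjoint bags.

\begin{lem}
\label{path-lem}
For all $w\ge 0$ and $K\ge 1$ there is a constant $h_w=h_w(K)$ such that the following holds. If $G$ has a path decomposition with bags of size at most $w$, then $G$ has pairwise disjoint vertex sets $X_1,\ldots,X_K$, each of which meets every path with more than $h_w$ vertices.
\end{lem}
\begin{proof}
We use induction on $w$. If $w=0$, then $G$ has no vertices, and we let $h_0:=0$. Otherwise, let $B_1,\ldots,B_m$ be the bags, which we assume are nonempty. Let $i_1:=1$. For as long as possible, let $i_{j+1}$ be the least index greater than $i_j$ whose bag is disjoint from $B_{i_j}$. The bags containing any given vertex are consecutive, so the chosen bags $B_{i_1},B_{i_2},\ldots$ are pairwise disjoint. Let $S$ be their union. Every bag meets $S$, so $G-S$ has a path decomposition with bags of size at most $w-1$. Let $X'_1,\ldots,X'_K$ be the sets for $G-S$ given by induction. Form $X_c$ from $X'_c$ by adding all chosen bags $B_{i_j}$ with $j\equiv c\pmod K$. The sets $X_c$ are pairwise disjoint.

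Let $Q$ be a path that avoids $X_c$. The bags meeting $Q$ are consecutive, so they include at most $K-1$ chosen bags. Hence $Q$ has at most $(K-1)w$ vertices in $S$. Deleting them leaves at most $(K-1)w+1$ paths in $G-S$. Each of these avoids $X'_c$, and so has at most $h_{w-1}$ vertices. Thus we can take $h_w:=(K-1)w+((K-1)w+1)h_{w-1}$.
\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
Order $G$ so that each vertex has at most $d$ parents, and fix a path decomposition with bags of size at most $t+1$. Choose sublists $L_0(v)\subseteq L(v)$ of size $d+3$, and let $L^+(v):=L_0(v)\cup\{\a(v),\b(v)\}$.

We first bound the total number of colors. Let $K:=(d+5)(t+1)$. The bags meeting a given tile of $L^+$ form an interval, and each bag meets at most $K$ tiles. Since interval graphs are perfect, we can label the tiles with $1,\ldots,K$ so that tiles meeting a common bag get distinct labels. At each vertex $v$, rename each color $c\in L^+(v)$ by the label of the tile of color $c$ that contains $v$. Distinct colors at one vertex get distinct names. Each edge lies in a bag, so two colors at adjacent vertices get the same name exactly when they were equal. Thus the renaming preserves $L^+$-colorings and recoloring sequences, and we may assume that $L^+(v)\subseteq\{1,\ldots,K\}$ for all $v$.

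Take $X_1,\ldots,X_K$ from Lemma~\ref{path-lem}, and let $\Lambda(v):=L_0(v)\setminus\{c: v\in X_c\}$. Each list loses at most one color, so $\Lambda$ is roomy. A path whose lists all contain $c$ avoids $X_c$, so $\Lambda$ has depth at most $h_{t+1}(K)$. Now Lemma~\ref{palette-lem} gives the desired sequence, and it consists of $L^+$-colorings.
\end{proof}

It remains to check that the classes in Table~\ref{main-table} are covered. A class of metric spaces has \emph{Assouad--Nagata dimension} at most $D$ if there is a constant $q$ with the following property. For every $r>0$, each space in the class can be covered by $D+1$ families of sets, where each set has diameter at most $qr$, and distinct sets in one family are at distance more than $r$. It is classical that $\mathbb{R}^D$ has dimension $D$ in this sense. For graphs, with the shortest-path metric, we use the following theorem. It was proved independently by Distel and by Liu, building on work of Bonamy et al.~\cite{BBEGLPS}.

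\begin{thm}[\cite{distel,liu}]
\label{dim-thm}
Every proper minor-closed class of graphs has Assouad--Nagata dimension at most $2$. Every class of bounded treewidth has Assouad--Nagata dimension at most $1$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
The first row is part (b) of the Main Theorem. For each other row we verify the hypothesis of part (a). We can always turn a cover into a partition, by assigning each vertex to one set that contains it.

If the maximum degree is at most $\Delta$, then a set of diameter at most $qr$ has at most $(\Delta+1)^{qr}$ vertices. So by Theorem~\ref{dim-thm}, the graphs in the second row are $(1,a)$-thin and those in the third row are $(2,a)$-thin, for a suitable constant $a$.

For the fourth row, let $G$ be the line graph or the $s$th power of a graph $F$ that excludes the given minor. Every clique in $G$ has at most $d+1$ vertices, so $F$ has maximum degree at most $d+1$. Thus $F$ is $(2,a)$-thin for a constant $a$. If $G=F^s$, then the partition of $F$ for distance $sr$ shows that $G$ is $(2,a^s)$-thin. If $G$ is the line graph of $F$, then we take the partition of $F$ for distance $r+1$, and we assign each edge to the cluster of one of its ends. Two edges at distance at most $r$ in $G$ have their ends within distance $r+1$ in $F$. Each cluster receives at most $(d+1)a^{r+1}$ edges. So $G$ is $(2,(d+1)a^2)$-thin.

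For the last two rows, the vertices are points of $\mathbb{R}^D$, and two are adjacent when their Euclidean distance is at most $1$. So distance in $G$ is at least Euclidean distance, and we use the covers of $\mathbb{R}^D$. A set of Euclidean diameter at most $qr$ can be covered by $O_D(r^D)$ cubes of diameter $1$. The vertices in each cube form a clique, so there are at most $d+1$ of them. Thus $G$ is $(D,a)$-thin, where $a$ depends only on $D$ and $d$.
\end{proof}

\begin{rem}
Lemma~\ref{palette-lem} gives a purely combinatorial route to further cases of Conjecture~\ref{main-conj} for ordinary coloring. It suffices to find $d+3$ pairwise disjoint vertex sets, each meeting every long forward path. We do not know whether such sets exist in all $(D,a)$-thin graphs; if they do, then $d+3$ colors suffice there for every $D$. Our constructions also say nothing about expanders, in which no small set of vertices breaks the graph into small pieces.
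\end{rem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BBFHMP}
V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron.
Recoloring planar graphs of girth at least five.
\emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2112.00631.

\bibitem{BBH}
V.~Bartier, N.~Bousquet, and M.~Heinrich.
Recoloring graphs of treewidth 2.
\emph{Discrete Math.}, 344, 2021.

\bibitem{BBEGLPS}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H. Liu, F.~Pirot, and A.~Scott.
Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces.
\emph{J. Eur. Math. Soc.}, 26, 2024.

\bibitem{BJLPP}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27, 2014.

\bibitem{BB}
N.~Bousquet and V.~Bartier.
Linear transformations between colorings in chordal graphs.
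In \emph{ESA}, 2019. arXiv:1907.01863.

\bibitem{BFHR}
N.~Bousquet, L.~Feuilloley, M.~Heinrich, and M.~Rabie.
Short and local transformations between $(\Delta+1)$-colorings.
Preprint, 2022.

\bibitem{BH}
N.~Bousquet and M.~Heinrich.
A polynomial version of Cereceda's conjecture.
\emph{J. Combin. Theory Ser. B}, 155, 2022. arXiv:1903.05619.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
\emph{European J. Combin.}, 52, 2016. arXiv:1411.6997.

\bibitem{BW}
M.~Bowen and F.~Weilacher.
Definable K\H{o}nig theorems.
\emph{Proc. Amer. Math. Soc.}, 151, 2023.

\bibitem{cereceda}
L.~Cereceda.
\emph{Mixing graph colourings}.
PhD thesis, London School of Economics, 2007.

\bibitem{CHJ}
L.~Cereceda, J.~van~den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308, 2008.

\bibitem{cranston}
D.~W. Cranston.
10-list recoloring of planar graphs.
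arXiv:2411.00679, 2024.

\bibitem{CWY}
D.~W. Cranston, X.~Wang, and G.~Yu.
List-recoloring of graphs with small maximum average degree.
arXiv:2612.08268, 2026.

\bibitem{distel}
M.~Distel.
Proper minor-closed classes of graphs have Assouad--Nagata dimension 2.
Preprint, 2023.

\bibitem{DF}
Z.~Dvo\v{r}\'{a}k and C.~Feghali.
A Thomassen-type method for planar graph recoloring.
\emph{European J. Combin.}, 95, 2021.

\bibitem{DFFV}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures Algorithms}, 29, 2006.

\bibitem{feghali}
C.~Feghali.
Reconfiguring colorings of graphs with bounded maximum average degree.
\emph{J. Combin. Theory Ser. B}, 147, 2021.

\bibitem{liu}
C.-H. Liu.
Assouad--Nagata dimension of minor-closed metrics.
\emph{Proc. Lond. Math. Soc.}, 2025.

\bibitem{NO}
H.~N. Nguyen and K.~Onak.
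Constant-time approximation algorithms via local improvements.
In \emph{FOCS}, 2008.

\bibitem{WL}
Y.~Wang and M.~Lu.
Linear recoloring diameter of degenerate chordal graphs and bounded treewidth graphs.
arXiv:2509.15456, 2025.

\bibitem{ZL}
R.~Zheng and J.~Lu.
The diameter of recoloring graphs under a maximum average degree bound.
arXiv:2609.32688, 2026.

\end{thebibliography}
}

\end{document}
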